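\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\co}{co}

\begin{document}

\title[CPCP and SR under KMP: a short proof]{A short proof that strong regularity and the Krein-Milman property imply CPCP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of G. L\'opez-P\'erez and R. Medina: for a closed, bounded and convex set with the Krein-Milman property, strong regularity implies the convex point of continuity property, where both refer to an arbitrary locally convex topology finer than the weak one. The required set without extreme points is obtained as a face of a weak-star compact convex subset of the bidual, and Milman's converse to the Krein-Milman theorem finishes the argument. The proof works in every Banach space, so it also removes the separability and countable tightness assumptions from the known statements.
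\end{abstract}

\maketitle

\section{Introduction}

A closed, bounded and convex subset $D$ of a Banach space can be classified by the kind of small pieces that its convex subsets contain. If all of them have slices of arbitrarily small diameter, then $D$ has the Radon-Nikodym property (RNP). Asking instead for relatively weakly open sets gives the convex point of continuity property (CPCP), and asking for convex combinations of such sets gives strong regularity (SR). Each of these properties implies the next (see \cite{B}, \cite{GGMS} for background). The RNP also implies the Krein-Milman property (KMP), that is, the existence of an extreme point in every nonempty closed convex subset, and the converse is a long-standing problem. Huff and Morris \cite{HM} proved the converse for dual spaces. Schachermayer \cite{S} proved it for strongly regular sets by means of operators on $L_1$, and another treatment is due to Rosenthal \cite{R}. In particular, SR and KMP together imply CPCP.

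L\'opez-P\'erez and Medina \cite[Theorem 2.6]{LM} showed that, in separable spaces, this last implication survives when the weak topology is replaced by any finer locally convex topology $\tau$. They extended it to nonseparable spaces when $\tau$ has countable tightness \cite[Corollary 2.9]{LM}. Their theorem offers a way to disprove the KMP, namely to build a topology that separates SR from CPCP. This idea is explored for $c_0$ in \cite[Section 3]{LM}, while Chiclana \cite{C} has shown that no such topology exists in real $L_1$-spaces.

The proof in \cite{LM}, the only one we know for a general $\tau$, runs as follows. An auxiliary quantity, the subdiameter, is used to construct a tree of open sets. A limit vector is then attached to every node, and these vectors generate a closed convex set. Finally, each point of this set is represented by a compatible system of weights on the tree, found by a diagonal argument, and is split into conditional averages whose convergence has to be proved.

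In this note we give a proof that needs no subdiameter, no tree of limit vectors and no representation of points by compatible weights. We choose a single bounded sequence in the space $X$, and consider the set $K$ of its weak-star cluster points in $X^{**}$ and the weak-star closed convex hull $L$ of $K$. The set $L\cap X$ is nonempty, and one estimate shows both that it misses $K$ and that it is a face of $L$. Since all extreme points of $L$ lie in $K$, the set $L\cap X$ has none. Neither separability nor countable tightness plays any role.

Several ingredients come from earlier work. The inequality in Lemma \ref{shrink} is, for finite sets $F$, that of \cite[Lemma 2.5]{LM}, which was inspired by \cite{S}. We reprove it from the familiar fact that a bounded semicontinuous function is almost constant on some open set. The induction in Step 1 is a lighter form of the first step in \cite{LM}. The main change is in Steps 2 and 3. There, the idea of finding a set without extreme points as a face of a weak-star compact convex set goes back to the work of Huff and Morris on dual spaces \cite{HM}. Our verification of the face property is modelled on the fact that an extreme point which is a point of weak-to-norm continuity remains extreme in the bidual (see \cite{LLT} and also \cite{R}). No result of these papers is used in the proof.

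\section{Main results}

Throughout, $X$ is a Banach space, regarded as a real one, and $D\subset X$ is nonempty, closed, bounded and convex. We fix a topology $\tau$ on $D$ which contains the relative weak topology and is locally convex, meaning that it has a base of convex sets. This base need not be countable. We write $\tau|_C$ for the topology induced on $C\subset D$. A convex combination of nonempty sets $A_1,\dots,A_m$ is a set $\sum_i\lambda_iA_i$ with $\lambda_i\ge0$ and $\sum_i\lambda_i=1$; in particular, each $A_i$ is one. Following \cite{LM}, the set $D$
\begin{enumerate}
\item[i)] has the $\tau$-CPCP if each nonempty convex $C\subset D$ has nonempty $\tau|_C$-open subsets of arbitrarily small diameter;
\item[ii)] is $\tau$-strongly regular ($\tau$-SR) if each nonempty convex $C\subset D$ admits convex combinations of nonempty $\tau|_C$-open sets with arbitrarily small diameter;
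\item[iii)] is $\tau$-SR for open subsets if the condition in ii) holds for the nonempty convex sets $C$ that are $\tau$-open.
\end{enumerate}

\textbf{Notation.} Diameters and distances refer to the norm, and $d(A,B)=\inf\{\|a-b\|:a\in A,\ b\in B\}$. For $A\subset X$, we denote by $\overline A$ its norm closure and by $\widetilde A$ its weak-star closure in $X^{**}$.

Besides the Hahn-Banach and Banach-Alaoglu theorems, we use three textbook facts \cite[Theorems 3.12, 3.20 and 3.25]{Ru}.
\begin{enumerate}
\item[(A)] (Mazur) If $A\subset X$ is convex, then $\widetilde A\cap X=\overline A$.
\item[(B)] The convex hull of a finite union of weak-star compact convex subsets of $X^{**}$ is weak-star compact.
\item[(C)] (Milman) If $K\subset X^{**}$ is weak-star compact, then every extreme point of its weak-star closed convex hull belongs to $K$.
\end{enumerate}

We need only one lemma. It says that, after shrinking finitely many open sets, any convex combination of them which comes close to a prescribed compact set must be small.

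\begin{lemma}\label{shrink}
Let $C\subset D$ be convex, let $O_1,\dots,O_m$ be nonempty $\tau|_C$-open sets, let $F\subset X$ be nonempty and norm compact, and let $\ep>0$. Then there are nonempty convex $\tau|_C$-open sets $U_i\subset O_i$ such that every convex combination $S$ of $U_1,\dots,U_m$ satisfies
$$\diam S\le 2d(F,S)+\ep.$$
\end{lemma}

\begin{proof}
Put $\eta=\ep/6$ and give $P=O_1\times\dots\times O_m$ the product topology induced by $\tau$. For $x\in F$ and $\lambda$ in the simplex $\Delta$ of convex coefficients, define
$$\varphi_{x,\lambda}(y)=\Big\|x-\sum_{i=1}^m\lambda_iy_i\Big\|\qquad(y\in P).$$
Each such function $\varphi$ is bounded. It is also lower semicontinuous, because the norm is weakly lower semicontinuous. Hence every nonempty open set $W\subset P$ has a nonempty open subset on which $\varphi$ oscillates by at most $\eta$, namely $\{y\in W:\varphi(y)>\sup_W\varphi-\eta\}$.

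As $D$ is bounded, the map $(x,\lambda)\mapsto\varphi_{x,\lambda}$ is continuous from the compact set $F\times\Delta$ into $\ell_\infty(P)$, so its range contains a finite $\eta$-net. Shrinking $P$ once for each member of the net, we reach a nonempty open set on which every $\varphi_{x,\lambda}$ oscillates by at most $3\eta$. This set contains a product $U_1\times\dots\times U_m$ of nonempty convex $\tau|_C$-open sets. If $S=\sum_i\lambda_iU_i$ and $x\in F$, then all points of $S$ are within $d(x,S)+3\eta$ of $x$. Thus $\diam S\le2d(x,S)+\ep$, and we take the infimum over $x\in F$.
\end{proof}

We can now prove the theorem. For separable $X$, it is \cite[Theorem 2.6]{LM}.

\begin{theorem}\label{main}
Let $D$ be a closed, bounded and convex subset of an arbitrary Banach space $X$, and let $\tau$ be a locally convex topology on $D$ containing the relative weak topology. If $D$ is $\tau$-strongly regular and fails the $\tau$-CPCP, then some nonempty closed convex subset of $D$ has no extreme points. Equivalently, if $D$ has the KMP, then $D$ is $\tau$-SR if and only if it has the $\tau$-CPCP.
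\end{theorem}

\begin{proof}
Fix a nonempty convex set $C\subset D$ and $\delta>0$ such that all nonempty $\tau|_C$-open sets have diameter at least $\delta$. In this proof, ``open'' means nonempty and $\tau|_C$-open.

\medskip
\textbf{Step 1.} We split $\N$ into consecutive finite intervals $I_0,I_1,\dots$ and choose convex open sets $U_i$, points $y_i\in U_i$ and numbers $\lambda_i\ge0$ with $\sum_{i\in I_n}\lambda_i=1$. Let $\mathcal S_n$ denote the family of all convex combinations of $(U_i)_{i\in I_n}$, and put
$$S_n=\sum_{i\in I_n}\lambda_iU_i,\qquad F_n=\co\{y_i:i\in I_0\cup\dots\cup I_n\}.$$
We require that, for every $n\ge1$,
\begin{enumerate}
\item\label{p1} each $U_i$ with $i\in I_n$ is contained in some $U_j$ with $j\in I_{n-1}$;
\item\label{p2} $S_n\subset S_{n-1}$ and $\diam S_n\le1/n$;
\item\label{p3} $\diam S\le2d(F_{n-1},S)+1/n$ for every $S\in\mathcal S_n$.
\end{enumerate}

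Start with $I_0=\{1\}$, $U_1=C$, $\lambda_1=1$ and any $y_1\in C$. Suppose that stage $n-1$ is complete. For $j\in I_{n-1}$, strong regularity applied to $U_j$ gives a convex combination $\sum_k\mu_{jk}O_{jk}$ of open sets $O_{jk}\subset U_j$ with diameter at most $1/n$. It lies in $U_j$ by convexity. Therefore $\sum_{j,k}\lambda_j\mu_{jk}O_{jk}$ lies in $S_{n-1}$ and has diameter at most $1/n$.

Label the pairs $(j,k)$ by the next interval $I_n$, and take the products $\lambda_j\mu_{jk}$ as the new coefficients. Obtain the sets $U_i$, $i\in I_n$, by shrinking the sets $O_{jk}$ with Lemma \ref{shrink}, for $F=F_{n-1}$ and $\ep=1/n$. Then \eqref{p1}--\eqref{p3} hold, and we pick any $y_i\in U_i$.

\medskip
\textbf{Step 2.} Let $K\subset X^{**}$ be the weak-star compact set of all weak-star cluster points of the sequence $(y_i)$. Define
$$L=\overline{\co}^{\,w^*}(K),\qquad E=L\cap X.$$
The set $E$ is closed and convex. Applying (A) to the convex set $\bigcup_nF_n$, we get
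\begin{equation}\label{inside}
E\subset\overline{\textstyle\bigcup_nF_n}\subset D.
\end{equation}

Let us check that $E\neq\emptyset$. By \eqref{p2}, the points $z_n=\sum_{i\in I_n}\lambda_iy_i\in S_n$ converge in norm to some $z\in X$. Given $f\in X^*$, choose $i_n\in I_n$ with $f(y_{i_n})\ge f(z_n)$. A weak-star cluster point $w$ of $(y_{i_n})_n$ belongs to $K$ and satisfies $w(f)\ge f(z)$. So $f(z)\le\sup_Lf$ for every $f\in X^*$, and the separation theorem gives $z\in L$. Hence $z\in E$.

\medskip
\textbf{Step 3.} We fix $a\in E$ and show that it is not an extreme point of $E$. Put $\ep_n=2d(a,F_{n-1})+1/n$. Since the sets $F_n$ increase, \eqref{inside} gives $\ep_n\to0$. If $S\in\mathcal S_n$ and $a\in\widetilde S$, then $a\in\overline S$ by (A), so $d(F_{n-1},S)\le d(a,F_{n-1})$. Thus \eqref{p3} yields
\begin{equation}\label{key}
\diam S\le\ep_n\qquad\text{whenever }S\in\mathcal S_n\text{ and }a\in\widetilde S.
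\end{equation}
By \eqref{p1}, all but finitely many terms of $(y_i)$ lie in $\bigcup_{i\in I_n}U_i$. From this, (B) and the weak-star continuity of the vector operations, we obtain for every $n$
\begin{equation}\label{cover}
K\subset\bigcup_{i\in I_n}\widetilde{U_i},\qquad L\subset\co\Big(\bigcup_{i\in I_n}\widetilde{U_i}\Big)\subset\bigcup_{S\in\mathcal S_n}\widetilde S.
\end{equation}

Take $n$ with $\ep_n<\delta$. For $i\in I_n$ we have $U_i\in\mathcal S_n$ and $\diam U_i\ge\delta$, so $a\notin\widetilde{U_i}$ by \eqref{key}. Hence $a\notin K$. By (C), $a$ is not an extreme point of $L$, that is,
$$a=\frac{u+v}{2}\qquad\text{for some distinct }u,v\in L.$$

It remains to see that $u,v\in X$. For any $n\ge1$, \eqref{cover} provides $S,T\in\mathcal S_n$ with $u\in\widetilde S$ and $v\in\widetilde T$. As the sets $U_i$ are convex, $R=\frac12(S+T)$ belongs to $\mathcal S_n$, and $a\in\widetilde R$. Since $R$ contains a translate of $\frac12S$, \eqref{key} gives
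$$\diam S\le2\diam R\le2\ep_n.$$
Closed balls of $X^{**}$ are weak-star closed, so $u$ is within $2\ep_n$ of any point of $S\subset X$. Letting $n\to\infty$, we get $u\in X$, and then $v=2a-u\in X$. Therefore $a$ is the midpoint of two distinct points of $E$.
\end{proof}

Theorem \ref{main} contains \cite[Corollary 2.9]{LM} without its tightness assumption. No separable reduction is needed because \eqref{p3} is tested against the points already chosen, and by \eqref{inside} their convex combinations approximate every point of $E$.

Note also that strong regularity was applied only to the sets $U_j$, which are convex and open in $C$. Taking $C=D$, the same proof therefore gives \cite[Corollary 2.7]{LM} without separability.

\begin{corollary}
Let $X$, $D$ and $\tau$ be as at the beginning of this section, and let $\delta>0$. If every nonempty $\tau$-open subset of $D$ has diameter at least $\delta$ and $D$ is $\tau$-SR for open subsets, then $D$ fails the KMP.
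\end{corollary}

\end{document}
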